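# A short proof that reflections generate all supercommutators in a Weyl group algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Drupieski and Kujawa proved that, for a Weyl group of classical type, the Lie superalgebra generated by the reflections in the complex group algebra is the derived superalgebra plus the span of the class sums of reflections. We prove this using one double-bracket identity and an induction on word length, with no representation theory and no computer calculation. The same proof covers every irreducible finite Coxeter group and most affine Weyl groups, over any commutative ring in which 2 is invertible.

## 1. Introduction

Let $(W,S)$ be a Coxeter system with $S\neq\emptyset$, and let $T$ be its set of reflections, that is, the conjugates of elements of $S$. In the Coxeter graph, two elements $r,s\in S$ are joined when they do not commute, and the edge is labelled by the order of $rs$.

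Let $k$ be a commutative ring in which $2$ is invertible. Grade the group algebra $R=kW$ by $\mathbb Z/2$ so that reflections are odd, and write $|x|$ for the parity of a homogeneous element $x$. The supercommutator is
$$[x,y]=xy-(-1)^{|x||y|}yx .$$
Let $[R,R]$ be the span of all supercommutators. Let $\mathfrak g$ be the Lie superalgebra generated by $T$, meaning the smallest $k$-submodule of $R$ that contains $T$ and is closed under the bracket.

### Previous results

The problem of determining $\mathfrak g$ for the symmetric group was posed on MathOverflow by the user WunderNatur in 2022. Drupieski and Kujawa solved it in [DK1], using Gelfand–Zeitlin bases. In [DK2] they gave a shorter proof and extended the result as follows.

**Theorem (Drupieski–Kujawa).** *Let $k=\mathbb C$, and let $W$ have type $A_r$ $(r\ge1)$, $B_r=C_r$ $(r\ge2)$ or $D_r$ $(r\ge4)$. Then*
$$\mathfrak g=[R,R]+\sum_{C}\mathbb C\,\widehat C, \tag{1}$$
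*where $C$ runs over the conjugacy classes of reflections and $\widehat C=\sum_{t\in C}t$.*

The proof in [DK2] is the simplest earlier one that I know. It is an induction on the rank. It uses the classification of simple supermodules, branching rules for the even subgroups in each type, and Marin's criteria [M] for recognizing a simple Lie algebra from the dimension of a module. Type $D$ also requires the list of finite subgroups of $PGL_2(\mathbb C)$, and ten base cases are checked in GAP. The exceptional and affine types are raised as open directions in [DK2, §1.4]. The ungraded analogue, which has a different answer, is studied in [M] and [DK3].

### What is new

**Theorem 1.** *Suppose that*

* **(H1)** *the Coxeter graph contains no triangle;*
* **(H2)** *no vertex lies on three edges with labels greater than $3$;*
* **(H3)** *$W$ has at most two conjugacy classes of reflections.*

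*Then $\mathfrak g=[R,R]+kT$, where $kT$ is the span of $T$.*

**Corollary 2.** *For $k=\mathbb C$, equality (1) holds for every irreducible finite Coxeter group.*

Corollary 2 contains the Drupieski–Kujawa theorem in all ranks. It also answers their question about the exceptional types, including $E_6$, $E_7$ and $E_8$.

The complete proof is in Sections 2–4 and uses no result of the papers above. We let $W$ act on $R/\mathfrak g$ by conjugation twisted by a sign, and show by induction on word length that this action is trivial. The new ingredients are Lemma 3 and the induction in Proposition 4.

Some elementary ingredients are familiar. The stability of $\mathfrak g$ under conjugation, and the fact that $\mathfrak g$ contains the product of two commuting reflections, are also used in [DK2]. Identity (2) below is the graded form of a standard identity from Herstein's Lie theory of rings [He]. Rotating words is a standard device in the study of traces on Hecke algebras [GP].

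## 2. Twisted conjugation and the key identity

A *word of length $n$* is a product $s_1\cdots s_n$ with *letters* $s_i\in S$. It need not be reduced. We write $x\equiv y$ when $x-y\in\mathfrak g$.

For homogeneous $a,b,z$, expanding both sides gives
$$[ab,z]=[a,bz]+(-1)^{|a|(|b|+|z|)}[b,za].$$
Iterating this, we obtain
$$[s_1\cdots s_n,\,z]=\sum_{i=1}^n\pm\,[s_i,\ s_{i+1}\cdots s_n\,z\,s_1\cdots s_{i-1}]. \tag{2}$$

Define a linear action of $W$ on $R$ by
$$h*x=(-1)^{|h|(|x|+1)}\,hxh^{-1}\qquad(h\in W,\ x\text{ homogeneous}).$$
This is conjugation on the odd part of $R$, and conjugation times the sign character on the even part. For $t\in T$ we have $t^2=1$, so
$$[t,tx]=x-t*x. \tag{3}$$

The set $T$ consists of homogeneous elements and is stable under conjugation. Hence $\mathfrak g$ is graded and stable under conjugation, and the action $*$ descends to $R/\mathfrak g$.

Call $x\in R$ **$h$-fixed** if $h*x\equiv x$, and **fixed** if it is $h$-fixed for every $h\in W$. These are linear conditions on the image of $x$ in $R/\mathfrak g$. An element is fixed as soon as it is $s$-fixed for every $s\in S$.

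Suppose that $w\in W$ is fixed and that $w'$ is conjugate to $w$. Then $w'\equiv\pm w$. Since $[T,\mathfrak g]\subseteq\mathfrak g$, it follows that
$$w'\text{ is fixed},\qquad\text{and}\qquad [t,w']\equiv\pm[t,w]\quad\text{for all }t\in T. \tag{4}$$

**Lemma 3.** *Let $y\in W$ satisfy $[t,y]\in\mathfrak g$ for all $t\in T$, and let $r,s\in T$. Then $(r+srs)\,y$ is $s$-fixed. In particular, $ry$ is $s$-fixed whenever $s$ commutes with $r$, including when $s=r$.*

*Proof.* Put $\varepsilon=(-1)^{|y|}$, $x=r+srs$ and $v=xy+\varepsilon yx$. The even element $[s,r]=sr+rs$ equals both $sx$ and $xs$. Therefore
$$
\begin{aligned}
\big[[s,r],[s,y]\big]&=xs\,(sy-\varepsilon ys)-(sy-\varepsilon ys)\,sx\\
&=xy-\varepsilon\, s(xy)s-s(yx)s+\varepsilon\, yx\\
&=v-\varepsilon\, svs\\
&=v-s*v .
\end{aligned}
$$
The left side lies in $\mathfrak g$, so $v$ is $s$-fixed. Moreover $v=2xy-[x,y]\equiv 2xy$, because $x$ is a sum of two reflections. Hence $xy$ is $s$-fixed. If $s$ commutes with $r$, then $xy=2ry$. ∎

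## 3. The induction

**Proposition 4.** *Assume (H1)–(H3). For every $n\ge0$ the following hold.*

* $(\mathrm I_n)$ *Every word of length $n$ is fixed.*
* $(\mathrm{II}_n)$ *For every word $w$ of length $n$ and every $t\in T$, we have $[t,w]\in\mathfrak g$.*

*Proof.* Words of length $0$ or $1$ lie in $\mathfrak g$, since $1=\frac12[s,s]$ for $s\in S$. So both statements hold for $n\le1$. Let $n\ge2$, and assume both statements for all smaller lengths.

**Proof of $(\mathrm I_n)$.** Let $w=s_1\cdots s_n$. By $(\mathrm{II}_{n-1})$ we have $[s_1,s_2\cdots s_n]\in\mathfrak g$, that is,
$$s_1s_2\cdots s_n\equiv\pm\, s_2\cdots s_ns_1 .$$
We can thus rotate any letter to the front, changing the image of $w$ in $R/\mathfrak g$ only by a sign. By $(\mathrm{II}_{n-1})$, Lemma 3 applies with $r$ the front letter and $y$ the rest of the word. We conclude:
$$w\text{ is $s$-fixed for every $s\in S$ that commutes with at least one letter of }w. \tag{5}$$

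*Case 1: two letters of $w$ do not commute.* By (H1), every $s\in S$ commutes with at least one of these two letters. So $w$ is fixed, by (5).

*Case 2: the letters of $w$ commute pairwise.* If a letter is repeated, then $w$ equals a word of length $n-2$, so it is fixed. If $n=2$, then $w=\frac12[s_1,s_2]\in\mathfrak g$, so it is fixed. We may therefore assume that the letters are distinct and that $n\ge3$.

By (5), it remains to show that $w$ is $s$-fixed when $s\in S$ is joined to every letter. By (H2), some letter $r$ is then joined to $s$ by an edge labelled $3$, so that $srs=rsr$. Write $w=ry$, where $y$ is the product of the other letters. Since $r$ commutes with $y$,
$$(r+srs)\,y=w+r(sy)r .$$
The left side is $s$-fixed by Lemma 3. The word $sy$ has length $n$ and falls under Case 1, so its conjugate $r(sy)r$ is fixed by (4). Hence $w$ is $s$-fixed. This proves $(\mathrm I_n)$.

**Proof of $(\mathrm{II}_n)$.** We first show:
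$$[t,u]\in\mathfrak g\quad\text{if $u$ is a word of length $n$ and $t$ is conjugate to a letter of }u. \tag{6}$$
Rotate that letter to the front, and then conjugate the whole word so that the front letter becomes $t$. This shows that $u$ is conjugate to $tx$, where $x$ is conjugate to a word of length $n-1$. Now $u$ is fixed by $(\mathrm I_n)$, and $x$ is fixed by $(\mathrm I_{n-1})$ and (4). So (4) and (3) give
$$[t,u]\equiv\pm[t,tx]=\pm(x-t*x)\equiv0,$$
which proves (6). If all reflections are conjugate, this is already $(\mathrm{II}_n)$.

In general, let $w=s_1\cdots s_n$ and $s\in S$. We claim that $[s,w]\in\mathfrak g$. By (6), we may assume that $s$ is conjugate to no letter of $w$. Then all the letters of $w$ are conjugate to each other, by (H3). Identity (2) gives
$$[s,w]=\pm[w,s]=\sum_{i=1}^n\pm[s_i,u_i],\qquad u_i=s_{i+1}\cdots s_n\,s\,s_1\cdots s_{i-1}.$$
Each $u_i$ is a word of length $n$. Since $n\ge2$, it contains a letter $s_j$ with $j\ne i$, and this letter is conjugate to $s_i$. Every term therefore lies in $\mathfrak g$ by (6), which proves the claim.

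Finally, write an arbitrary $t\in T$ as $hsh^{-1}$ with $s\in S$. By $(\mathrm I_n)$ and (4),
$$[t,w]\equiv\pm[t,hwh^{-1}]=\pm\,h[s,w]h^{-1}\in\mathfrak g .$$
This proves $(\mathrm{II}_n)$. ∎

## 4. Proofs of the main results

*Proof of Theorem 1.* By (2), the module $[R,R]$ is spanned by the brackets $[s,w]$ with $s\in S$ and $w\in W$. These lie in $\mathfrak g$ by Proposition 4, so $[R,R]+kT\subseteq\mathfrak g$. Conversely, $[R,R]+kT$ contains $T$ and is closed under the bracket, so it contains $\mathfrak g$. ∎

*Proof of Corollary 2.* The Coxeter graph of an irreducible finite Coxeter group is a tree in which at most one edge has a label greater than $3$. This is visible for types $A$, $B$ and $D$, and in general it is read off from the standard list [Hu, Chapter 2]. So (H1) and (H2) hold.

If $r$ and $s$ are joined by an edge labelled $3$, then $r=(sr)s(sr)^{-1}$, so they are conjugate. Deleting the edge with a larger label, if there is one, leaves at most two components. So (H3) holds, and Theorem 1 gives $\mathfrak g=[R,R]+\mathbb CT$.

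For $t\in T$ and $h\in W$, the elements $ht$ and $h^{-1}$ have opposite parities. Hence
$$hth^{-1}-t=[ht,h^{-1}]\in[R,R].$$
If $C$ is the class of $t$, it follows that $\widehat C-(\#C)\,t\in[R,R]$. Thus the reflections and their class sums have the same span modulo $[R,R]$, which gives (1). ∎

## 5. Complements

Nothing in this section is needed for the proofs above.

### Equations for $\mathfrak g$

Call a conjugacy class $C$ of even elements *split* if its elements commute with no odd element of $W$. Such a class is the union of two classes $C^+$ and $C^-$ of the even subgroup, and conjugation by any odd element interchanges them.

**Corollary 5.** *Assume (H1)–(H3). An element $\sum_w a_ww$ of $R$ lies in $\mathfrak g$ if and only if*

* *$\sum_{w\in C}a_w=0$ for every odd class $C$ that is not a class of reflections, and*
* *$\sum_{w\in C^+}a_w=\sum_{w\in C^-}a_w$ for every split even class $C$.*

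*Proof.* By (2) and (3), $[R,R]$ is spanned by the elements $w-s*w$ with $w\in W$ and $s\in S$. Since $S$ generates $W$, it is also the span of all $w-h*w$ with $w,h\in W$. So $[R,R]$ is the direct sum of its intersections with the spans $kC$ of the conjugacy classes.

If $C$ is odd, the action $*$ permutes the basis $C$ of $kC$ transitively. If $C$ is even and split, it permutes the basis $C^+\cup\{-w:w\in C^-\}$ transitively. In both cases, $[R,R]\cap kC$ consists of the elements whose coordinates in that basis sum to zero.

If $C$ is even and not split, then each $w\in C$ satisfies $h*w=-w$ for some $h$. Hence $kC\subseteq[R,R]$.

Adding $kT$ removes exactly the equations belonging to the classes of reflections. Now apply Theorem 1. ∎

For example, for the symmetric group $\mathfrak S_5$ there are three equations, from the cycle types $(4,1)$, $(3,2)$ and $(5)$. So $\dim\mathfrak g=120-3=117$ over a field.

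In type $B_5$, the longest element is central and odd. So no class splits, and $18$ of the $36$ classes are odd. Two of these consist of reflections, which gives $\dim\mathfrak g=3840-16=3824$. Both values agree with the GAP computations in [DK2, Appendix A].

### Affine Weyl groups

The proof of Theorem 1 does not use finiteness of $W$. By inspection of the affine Coxeter graphs [Hu, Chapter 2], the theorem applies to every irreducible affine Weyl group other than $\widetilde A_2$ and $\widetilde C_r$ $(r\ge2)$. The graph of $\widetilde A_2$ is a triangle, and $\widetilde C_r$ has three classes of reflections. We make no claim about those groups.

### Limits of the statement

Some bound on the number of classes of reflections is necessary. Suppose that $k\ne0$ and that $s_1,\dots,s_4\in S$ are pairwise non-conjugate, and pass to the group algebra of the abelianization of $W$. There the image of $\mathfrak g$ is spanned by products of at most two generators. It therefore does not contain the image of $[s_1,s_2s_3s_4]$, which is $2s_1s_2s_3s_4$.

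The hypothesis on $2$ cannot be dropped either. Over $\mathbb F_2$, the elements invariant under the anti-automorphism $w\mapsto w^{-1}$ are closed under the bracket and include $T$, so they include all of $\mathfrak g$. But for $W=\mathfrak S_4$, the element $(1\,2\,3)+(1\,2\,4)$ lies in $[R,R]$ and is not invariant.
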